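# Psi-Calculi by Selection: A Short Proof of Compositionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Åman Pohjola proved that strong and weak bisimilarity in psi-calculi keep their congruence properties and algebraic laws when channel connectivity is neither symmetric nor transitive. We give a short, self-contained proof of this theorem.

We describe each transition by a *selection*, which records the prefixes that act, the conditions guarding them, and the rest of the process. The selections of a parallel composition are products of selections of its components. The algebraic laws then reduce to properties of multiset union, and one argument gives the congruence properties of both strong and weak bisimilarity.

## 1. Introduction

The subject of this paper is the compositionality of bisimilarity in psi-calculi [2]. These are extensions of the pi-calculus in which a logic decides which channels are connected. The process

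$$\overline K N.P \mid \underline M(\lambda x)x.Q$$

can communicate when the assertions in force entail the condition $K\rightarrowtail M$. Assertions are themselves processes, so they can be scoped and can appear during execution. A new assertion may also retract conditions that held before.

The original theory required $\rightarrowtail$ to be symmetric and transitive. Åman Pohjola [1] removed both requirements by annotating each transition with a *provenance*, which identifies the prefix that caused it. His main theorem is that strong and weak bisimilarity still satisfy the usual algebraic laws and congruence properties [1, Theorems 3.3, 3.4 and 3.9–3.11].

The proof in [1] is an Isabelle development in the style of the one for the original calculi [4]. The laws are proved by coinduction, and weak bisimilarity needs a second set of congruence proofs. Parallel composition and replication require new subjects to be found for existing transitions. Working directly with the transition rules is costly even in the pi-calculus, where the mechanised proof of associativity has eighteen cases [3].

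We do the work on the rules once. A transition uses one or two prefixes, and choosing prefixes in $P\mid Q$ means choosing some in $P$ and some in $Q$. If we allow any number of prefixes, including none, the three kinds of parallel rule become a single associative and commutative product.

**Contributions.** The theorem is that of [1]. What is new is the following proof.

- We characterise transitions by selections. Provenances play no part after this step. (Section 3.1)
- We treat static implication as the simulation of an idle move, so that strong and weak bisimulation have the same form. (Section 3.2)
- We derive the algebraic laws by comparing selections, with no case analysis of parallel transitions. (Section 3.3)
- We prove the strong and weak congruence properties together. Parallel composition and restriction follow from one replacement lemma. Replication needs no analysis of communication. (Section 3.4)

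Section 3.5 discusses one freshness condition that appears to be misprinted in [1]. We use no lemma from [1] or from the earlier meta-theory.

## 2. Definitions

This section recalls the calculus of [1]. We work with nominal sets [6]. We write $\mathrm n(X)$ for the finite support of $X$, and $a\#X$ for $a\notin\mathrm n(X)$. Syntax is identified up to alpha-conversion. We often use the fact that an equivariant statement holds for one choice of fresh names if and only if it holds for all.

**Definition 2.1 (Parameters).** A psi-calculus has nominal sets of *terms* $K,L,M,N,T$, *assertions* $\Psi,\Theta,E$ and *conditions* $\varphi$. It has an equivariant entailment $\Psi\vdash\varphi$, composition $\Psi\otimes\Theta$, unit $\mathbf 1$, and connectivity condition $K\rightarrowtail M$.

Write $\Psi\simeq\Theta$ if the two assertions entail the same conditions. Composition must respect $\simeq$ and form an abelian monoid with unit $\mathbf 1$ modulo $\simeq$. Nothing is required of $\rightarrowtail$.

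Terms, assertions and conditions carry equivariant substitutions satisfying the two laws of [2]:

- if $\tilde y\subseteq\mathrm n(X)$, then $\mathrm n(\tilde T)\subseteq\mathrm n(X[\tilde y:=\tilde T])$;
- if $\tilde z\#X,\tilde y$, then $X[\tilde y:=\tilde T]=((\tilde z\ \tilde y)\cdot X)[\tilde z:=\tilde T]$.

**Definition 2.2 (Processes).**

$$P::=\mathbf 0\ \ \big|\ \ (\!|\Psi|\!)\ \ \big|\ \ \overline KN.P\ \ \big|\ \ \underline K(\lambda\tilde y)L.P\ \ \big|\ \ \mathbf{case}\ \tilde\varphi:\tilde P\ \ \big|\ \ P\mid P\ \ \big|\ \ (\nu a)P\ \ \big|\ \ {!P}$$

Outputs and inputs are called *prefixes*, and $K$ is their *subject*. In an input, the distinct names $\tilde y\subseteq\mathrm n(L)$ bind in $L$ and $P$. A process is *guarded* if all its assertions lie under prefixes. The operands of case and replication must be guarded.

Substitution extends to processes by capture-avoiding recursion. As in [1], it is understood to preserve well-formedness.

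For an input $I=\underline K(\lambda\tilde y)L.U$, write $I\overset N\mapsto V$ if $N=L[\tilde y:=\tilde T]$ and $V=U[\tilde y:=\tilde T]$ for some $\tilde T$. By the second substitution law, this does not depend on the choice of $\tilde y$. The first law and equivariance then give

$$I\overset N\mapsto V\quad\Longrightarrow\quad \mathrm n(V)\subseteq\mathrm n(I)\cup\mathrm n(N).\tag{1}$$

**Definition 2.3 (Frames).** The *frame* $\mathcal F(P)=(\nu\tilde b_P)\Psi_P$ is given by

$$\mathcal F((\!|\Psi|\!))=\Psi,\qquad \mathcal F((\nu a)P)=(\nu a\tilde b_P)\Psi_P,\qquad \mathcal F(P\mid Q)=(\nu\tilde b_P\tilde b_Q)(\Psi_P\otimes\Psi_Q),$$

with binders chosen apart, and is $\mathbf 1$ otherwise. We write $\Psi\otimes\mathcal F(P)\vdash\varphi$ if $\Psi\otimes\Psi_P\vdash\varphi$, where $\tilde b_P\#\Psi,\varphi$. *Static implication* $P\le_\Psi Q$ means that $\Psi\otimes\mathcal F(Q)$ entails every condition that $\Psi\otimes\mathcal F(P)$ entails.

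**Definition 2.4 (Labels and provenances).** A *label* $\alpha$ is an output $\overline M(\nu\tilde a)N$, an input $\underline MN$, or $\tau$. Here $M$ is the subject and $N$ the object. The names $\mathrm{bn}(\alpha)=\tilde a$ bind in the object and in the derivative of a transition.

A *provenance* $\pi$ is $\bot$ or $(\nu\tilde b;\tilde x)K$, with outer binders $\tilde b$ and inner binders $\tilde x$. We write $K$ when both sequences are empty. There are three operations, all of which fix $\bot$:

- $(\nu\tilde z)\pi$ prepends $\tilde z$ to the outer binders;
- $\pi{\downarrow}\tilde z$ appends $\tilde z$ to the outer binders;
- $\pi{\downarrow}$ moves the outer binders to the front of the inner ones.

**Definition 2.5 (Operational semantics).** Transitions are generated by the following rules and the mirror image of Com. In the rule In, $I$ is an input with subject $K$.

$$\text{In}\ \frac{\Psi\vdash M\rightarrowtail K\qquad I\overset N\mapsto V}{\Psi\rhd I\xrightarrow[K]{\underline MN}V}\qquad\quad \text{Out}\ \frac{\Psi\vdash K\rightarrowtail M}{\Psi\rhd\overline KN.U\xrightarrow[K]{\overline MN}U}$$

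$$\text{Case}\ \frac{\Psi\rhd P_i\xrightarrow[\pi]{\alpha}P'\qquad\Psi\vdash\varphi_i}{\Psi\rhd\mathbf{case}\ \tilde\varphi:\tilde P\xrightarrow[\pi\downarrow]{\alpha}P'}\qquad\quad \text{Rep}\ \frac{\Psi\rhd P\mid{!P}\xrightarrow[\pi]{\alpha}P'}{\Psi\rhd{!P}\xrightarrow[\pi\downarrow]{\alpha}P'}$$

$$\text{ParL}\ \frac{\Psi_Q\otimes\Psi\rhd P\xrightarrow[\pi]{\alpha}P'\qquad\mathrm{bn}(\alpha)\#Q}{\Psi\rhd P\mid Q\xrightarrow[\pi\downarrow\tilde b_Q]{\alpha}P'\mid Q}\qquad \text{ParR}\ \frac{\Psi_P\otimes\Psi\rhd Q\xrightarrow[\pi]{\alpha}Q'\qquad\mathrm{bn}(\alpha)\#P}{\Psi\rhd P\mid Q\xrightarrow[(\nu\tilde b_P)\pi]{\alpha}P\mid Q'}$$

$$\text{Com}\ \frac{\Psi_Q\otimes\Psi\rhd P\xrightarrow[(\nu\tilde b_P;\tilde x)K]{\overline M(\nu\tilde a)N}P'\qquad\Psi_P\otimes\Psi\rhd Q\xrightarrow[(\nu\tilde b_Q;\tilde y)M]{\underline KN}Q'\qquad\tilde a\#Q}{\Psi\rhd P\mid Q\xrightarrow[\bot]{\tau}(\nu\tilde a)(P'\mid Q')}$$

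$$\text{Scope}\ \frac{\Psi\rhd P\xrightarrow[\pi]{\alpha}P'\qquad b\#\alpha,\Psi}{\Psi\rhd(\nu b)P\xrightarrow[(\nu b)\pi]{\alpha}(\nu b)P'}\qquad \text{Open}\ \frac{\Psi\rhd P\xrightarrow[\pi]{\overline M(\nu\tilde a)N}P'\qquad b\#\tilde a,\Psi,M\qquad b\in\mathrm n(N)}{\Psi\rhd(\nu b)P\xrightarrow[(\nu b)\pi]{\overline M(\nu\tilde a\cup\{b\})N}P'}$$

In Open, $b$ may be inserted anywhere in $\tilde a$. The binders $\tilde b_P,\tilde b_Q,\tilde x,\tilde y$ that a rule opens are distinct and fresh for $\Psi,P,Q$. In ParL and ParR they are also fresh for $\alpha$ and $\pi$. Section 3.5 shows that weaker conditions would do.

We omit $\pi$ when it is existentially quantified. A *move* is either a transition or an *idle move* $\Psi\rhd P\xrightarrow{\iota}P$, where $\iota$ is a new label containing no names.

## 3. Meta-theory

We first characterise moves by selections. We then use this characterisation to prove the algebraic laws and the congruence properties.

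### 3.1. Selections

**Definition 3.1.** Let $\equiv$ be the least equivalence that is preserved by parallel composition and restriction and contains these laws:

1. $P\mid\mathbf 0\equiv P$
2. $P\mid(Q\mid R)\equiv(P\mid Q)\mid R$
3. $P\mid Q\equiv Q\mid P$
4. $(\nu a)\mathbf 0\equiv\mathbf 0$
5. $P\mid(\nu a)Q\equiv(\nu a)(P\mid Q)$ if $a\#P$
6. $(\nu a)(\nu b)P\equiv(\nu b)(\nu a)P$

For now $\equiv$ is only a syntactic relation. It is equivariant and preserves support.

A *thread* is an assertion, a prefix, a case or a replication. A process is *flat* if it is a parallel composition of threads and $\mathbf 0$s. Modulo $\equiv$, a flat process $R$ is a multiset of threads. Its frame $\Psi_R$ has no binders and is, up to $\simeq$, the composition of the assertions in that multiset.

**Definition 3.2 (Selections).** A *selection* is an expression

$$s=(\nu\tilde b;\tilde x)\langle\Phi,S,R\rangle,$$

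identified up to renaming of its distinct binders $\tilde b\tilde x$. Here $\Phi$ is a finite set of conditions, $S$ is a finite multiset of prefixes, and the *rest* $R$ is a finite multiset of threads. The selection is *idle* if $S$ is empty, and *active* otherwise.

Define $(\nu a)s$ and $s{\downarrow}$ as for provenances. Let $\varphi\wedge s$ add $\varphi$ to $\Phi$, avoiding capture. With binders chosen apart, the *product* is

$$(\nu\tilde b;\tilde x)\langle\Phi,S,R\rangle\cdot(\nu\tilde b';\tilde x')\langle\Phi',S',R'\rangle=(\nu\tilde b\tilde b';\tilde x\tilde x')\langle\Phi\cup\Phi',\,S+S',\,R+R'\rangle.$$

The selections of a process are generated inductively:

- $\mathbf 0$ has $\langle\emptyset,\emptyset,\emptyset\rangle$.
- Every thread $G$ has $\langle\emptyset,\emptyset,\{G\}\rangle$. A prefix $G$ also has $\langle\emptyset,\{G\},\emptyset\rangle$.
- $P\mid Q$ has $s\cdot t$, for all selections $s$ of $P$ and $t$ of $Q$.
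- $(\nu a)P$ has $(\nu a)s$, for every selection $s$ of $P$.
- $\mathbf{case}\ \tilde\varphi:\tilde P$ has $(\varphi_i\wedge s){\downarrow}$, for every active selection $s$ of $P_i$.
- $!P$ has $s{\downarrow}$, for every active selection $s$ of $P\mid{!P}$.

This definition is equivariant. It mentions neither environments nor connectivity.

**Lemma 3.3.** *Let $s=(\nu\tilde b;\tilde x)\langle\Phi,S,R\rangle$ be a selection of $P$.*

1. *$\mathrm n(s)\subseteq\mathrm n(P)$. If $P$ is guarded, then $R$ contains no assertion.*
2. *$\mathcal F(P)=(\nu\tilde b)\Psi_P$ for some $\Psi_P\simeq\Psi_R$.*
3. *$P$ has exactly one idle selection. For it, $\Phi$ and $\tilde x$ are empty and $P\equiv(\nu\tilde b)R$.*

*Proof.* Items 1 and 2 follow by induction on the derivation of $s$. Product and restriction act on outer binders and assertions just as in Definition 2.3. In the last two clauses the operand is guarded, so $R$ has no assertions, and $\downarrow$ leaves no outer binders. Item 3 follows by induction on $P$, using laws 1–6. ∎

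**Definition 3.4 (Firing).** Let $s=(\nu\tilde b;\tilde x)\langle\Phi,S,R\rangle$ and $\tilde c=\tilde b\tilde x$. In the following table, $I$ is an input with $I\overset N\mapsto V$.

| $S$ | label | derivative | link |
|---|---|---|---|
| $\emptyset$ | $\iota$ | $(\nu\tilde c)R$ | none |
| $\{\overline KN.U\}$ | $\overline M(\nu\tilde a)N$ | $(\nu\,\tilde c\setminus\tilde a)(U\mid R)$ | $K\rightarrowtail M$ |
| $\{I\}$, with subject $K$ | $\underline MN$ | $(\nu\tilde c)(V\mid R)$ | $M\rightarrowtail K$ |
| $\{\overline KN.U,\ I\}$, where $I$ has subject $M$ | $\tau$ | $(\nu\tilde c)(U\mid V\mid R)$ | $K\rightarrowtail M$ |

In the second row, $\tilde a$ lists $\tilde c\cap\mathrm n(N)$ in any order. In the third row, $\tilde c\#N$. The provenance of $s$ is $(\nu\tilde b;\tilde x)K$ in these two rows and $\bot$ otherwise.

- $s$ *yields* $(\alpha,P')$ if a row gives this label and derivative, up to $\equiv$ and alpha-conversion.
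- $s$ is *enabled* for $\alpha$ in $\Psi$ if $\Psi\otimes\Psi_R$ entails the link and all of $\Phi$. Here $\tilde c$ is chosen fresh for $\Psi$ and the subject of $\alpha$.
- $s$ *fires* $(\alpha,P')$ in $\Psi$ if both of these hold.

Yielding does not depend on the environment or on the label's subject. Being enabled does not depend on the object or the derivative. The two tests may use different representatives of $s$, and by equivariance any sufficiently fresh representative serves for either.

**Lemma 3.5 (Transitions are firings).** *If $\Psi\rhd P\xrightarrow[\pi]{\alpha}P'$, then some selection of $P$ with provenance $\pi$ fires $(\alpha,P')$ in $\Psi$. Conversely, if an active selection of $P$ with provenance $\pi$ fires $(\alpha,P')$ in $\Psi$, then $\Psi\rhd P\xrightarrow[\pi]{\alpha}P''$ for some $P''\equiv P'$.*

*Proof.* We check that each clause of Definition 3.2 acts on firings exactly as the corresponding rules act on transitions. Below, $s$ and $t$ are selections of $P$ and $Q$, with binders $\tilde c_s$ and $\tilde c_t$ that are distinct and fresh. When considering what a selection yields, we alpha-convert so that the bound names of an output are among its binders.

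(a) *Prefixes.* For $\langle\emptyset,\{G\},\emptyset\rangle$, the second and third rows of the table are Out and In.

(b) *Case and replication.* The selection $s{\downarrow}$ fires the same pairs as $s$, and its provenance is changed by $\downarrow$. This is Rep. If $s$ comes from a guarded process, its rest has no assertions. Adding $\varphi_i$ then adds exactly the requirement $\Psi\vdash\varphi_i$. This is Case.

(c) *Restriction.* Let $b$ be fresh for $\Psi$, for the label's subject, and for its object if the label is an input. Then $(\nu b)s$ is enabled if and only if $s$ is. If $b$ occurs in the object of an output, the table inserts it anywhere among the label's bound names, as in Open. Otherwise the table restricts $b$ in the derivative, as in Scope. In both cases the provenance gains the outer binder $b$.

(d) *Products with an idle factor.* Let $t$ be idle. By Lemma 3.3, its binders are $\tilde b_Q$ and its rest has an assertion equivalent to $\Psi_Q$. So $s\cdot t$ is enabled in $\Psi$ if and only if $s$ is enabled in $\Psi_Q\otimes\Psi$. By (1) and law 5, $s\cdot t$ yields exactly the pairs $(\alpha,P'\mid Q)$ such that $s$ yields $(\alpha,P')$ and $\mathrm{bn}(\alpha)\#Q$. The names $\tilde b_Q$ are appended to the outer binders of the provenance. This is ParL. An idle left factor gives ParR in the same way.

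(e) *Products of active factors.* Such a product can fire only if one factor selects a single output and the other a single input. Say $s$ selects $\overline KN.U$, and $t$ selects $I$ with subject $M$. By Lemma 3.3, $s\cdot t$ is enabled in $\Psi$ if and only if

$$\Psi\otimes\Psi_P\otimes\Psi_Q\ \text{ entails all of }\ \Phi_s\cup\Phi_t\cup\{K\rightarrowtail M\}.$$

Equivalently, $s$ is enabled for subject $M$ in $\Psi_Q\otimes\Psi$, and $t$ is enabled for subject $K$ in $\Psi_P\otimes\Psi$. Here $K$ and $\Psi_P$ are read from the same representative of $s$, and likewise for $t$. By Lemma 3.3(2), this is just what Com demands by using $\tilde b_P$ and $\tilde b_Q$ as both frame and provenance binders.

Now suppose $I\overset N\mapsto V$, and let $\tilde a$ list $\tilde c_s\cap\mathrm n(N)$. By (1), the other binders of $s$ are fresh for $V$, so

$$(\nu\tilde c_s\tilde c_t)(U\mid V\mid R_s\mid R_t)\ \equiv\ (\nu\tilde a)\big((\nu\,\tilde c_s\setminus\tilde a)(U\mid R_s)\ \mid\ (\nu\tilde c_t)(V\mid R_t)\big).$$

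Thus $s\cdot t$ yields exactly the derivatives $(\nu\tilde a)(P'\mid Q')$ with $\tilde a\#Q$, where $s$ yields an output of $(\nu\tilde a)N$ with derivative $P'$, and $t$ yields an input of $N$ with derivative $Q'$. This is Com.

The first claim now follows by induction on the derivation of the transition. The second follows by induction on the height of the derivation of the selection, since $\equiv$ is preserved by parallel composition and restriction. ∎

By Lemma 3.3(3), the lemma extends to all moves: the idle selection of $P$ fires $(\iota,P)$.

Call two selections *similar* if they differ only in the order of their binders, the position of the semicolon, and binders that do not occur in the body. Similar selections fire the same pairs.

**Corollary 3.6.**

1. *Let $\Psi\simeq\Psi'$ and $P\equiv Q$. Then $\Psi\otimes\mathcal F(P)$ and $\Psi'\otimes\mathcal F(Q)$ entail the same conditions. Every move $\Psi\rhd P\xrightarrow\alpha P'$ is matched by a move $\Psi'\rhd Q\xrightarrow\alpha Q'$ with $Q'\equiv P'$.*
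2. *If $\Psi\rhd P\xrightarrow\alpha P'$, then every name of $P'$ occurs in $P$ or in the object of $\alpha$.*

*Proof.* Product and restriction preserve similarity. Modulo similarity, the product is associative and commutative, with unit $\langle\emptyset,\emptyset,\emptyset\rangle$. Restrictions commute and fix the unit, and $s\cdot(\nu a)t$ is similar to $(\nu a)(s\cdot t)$ when $a\#s$. These facts are laws 1–6, so $P$ and $Q$ have the same selections up to similarity.

Firing depends on $\Psi$ only up to $\simeq$, and the idle selection determines what the frame entails. This proves item 1. Item 2 is read off the table, using (1) and Lemma 3.3(1). ∎

### 3.2. Strong and weak bisimulation

Relations in this section are sets of triples $(\Psi,P,Q)$, and symmetry refers to the two processes. A relation is *closed under extension* if it contains $(\Psi\otimes\Theta,P,Q)$, for every $\Theta$, whenever it contains $(\Psi,P,Q)$.

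**Definition 3.7 (Strong bisimulation).** A *strong bisimulation* is a symmetric relation $\mathcal R$, closed under extension, such that for all $(\Psi,P,Q)\in\mathcal R$:

- $P\le_\Psi Q$;
- if $\Psi\rhd P\xrightarrow\alpha P'$ is a transition and $\mathrm{bn}(\alpha)\#\Psi,Q$, then $\Psi\rhd Q\xrightarrow\alpha Q'$ for some $Q'$ with $(\Psi,P',Q')\in\mathcal R$.

We write $P\sim_\Psi Q$ if some strong bisimulation contains $(\Psi,P,Q)$.

Let $\Rightarrow_\Psi$ denote zero or more $\tau$ transitions in $\Psi$, and $\xrightarrow\alpha_\Psi$ a move in $\Psi$.

**Definition 3.8 (Weak bisimulation).** A process $Q$ *answers* the move $\Psi\rhd P\xrightarrow\alpha P'$ *within* $\mathcal R$ if the following holds.

- If $\alpha=\tau$, then $Q\Rightarrow_\Psi Q'$ for some $Q'$ with $(\Psi,P',Q')\in\mathcal R$.
- If $\alpha\ne\tau$, then for every $\Theta$ there are $Q_1,Q_2,Q'$ with

$$Q\Rightarrow_\Psi Q_1\xrightarrow\alpha_\Psi Q_2\Rightarrow_{\Psi\otimes\Theta}Q',\qquad P\le_\Psi Q_1,\qquad(\Psi\otimes\Theta,P',Q')\in\mathcal R.\tag{2}$$

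A *simulation* is a relation $\mathcal R$, closed under extension, such that for all $(\Psi,P,Q)\in\mathcal R$, the process $Q$ answers within $\mathcal R$ every move of $P$ in $\Psi$ with $\mathrm{bn}(\alpha)\#\Psi,Q$. We write $P\approx_\Psi Q$ if some symmetric simulation contains $(\Psi,P,Q)$.

This is the weak bisimilarity of [1, 7]. Their clause of weak static implication is (2) with $\alpha=\iota$.

**Definition 3.9 (Congruences).** Write $P\approx^\tau_\Psi Q$ if $P\approx_\Psi Q$ and every $\tau$ transition of either process in $\Psi$ has an answer within $\approx$ that takes at least one step. Write $P\doteq Q$ if this holds for all $\Psi$.

The processes $P$ and $Q$ are *weakly congruent* if $P\tilde\sigma\doteq Q\tilde\sigma$ for all sequences $\tilde\sigma$ of substitutions. They are *strongly congruent* if $P\tilde\sigma\sim_\Psi Q\tilde\sigma$ for all $\Psi$ and $\tilde\sigma$.

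Definition 3.8 also has a *strong mode*. In it, a $\tau$ is answered by exactly one step, and both sequences $\Rightarrow$ in (2) are empty. From now on, fix either mode, and let $\asymp$ be the union of all symmetric simulations in that mode. The arguments below apply to both modes.

Let $\mathcal R^*$ be the closure of $\mathcal R$ under permutations of names, $\simeq$ on the assertion, and $\equiv$ on the processes.

**Lemma 3.10.** *Suppose that for each $(\Psi,P,Q)\in\mathcal R$, all its extensions lie in $\mathcal R^*$, and every move of $P$ in $\Psi$ has an alpha-variant, with bound names fresh for $\Psi,Q$, that $Q$ answers within $\mathcal R^*$. Then $\mathcal R^*$ is a simulation.*

*Proof.* An answer to one such variant gives an answer to any other. To see this, it suffices to exchange the bound names with entirely new ones, in either direction. By Corollary 3.6(2), neither sequence of names occurs in the $Q_1$ of (2). We may therefore keep the answer up to $Q_1$, and swap the two sequences in $\Theta$, in the object, and from $Q_2$ onwards.

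Equivariance and Corollary 3.6(1) now carry answers and extensions from the triples of $\mathcal R$ to those of $\mathcal R^*$. ∎

In particular, ${\asymp}^*={\asymp}$. It follows that $\asymp$ in strong mode is $\sim$. Indeed, a strong bisimulation gives answers (2) because it is closed under extension. Conversely, take $\Theta=\mathbf 1$ in (2), and use the idle move for static implication. Since strong answers are weak answers, $\sim_\Psi$ is contained in $\approx^\tau_\Psi$.

From here on we read assertions up to $\simeq$ and processes up to $\equiv$. We close every candidate relation under $^*$, and choose the bound names of a label as fresh as needed.

**Lemma 3.11.** *The composite of two simulations, taken at each assertion, is a simulation. Hence $\asymp_\Psi$ and $\doteq$ are equivalences.*

*Proof.* Let $(\Psi,P,Q)\in\mathcal R$ and $(\Psi,Q,Z)\in\mathcal R'$. By iterating the $\tau$ clause, $Z$ can follow any sequence of $\tau$ steps of $Q$ within $\mathcal R'$. This settles the $\tau$ moves of $P$.

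For an answer (2), let $Z$ follow $Q\Rightarrow Q_1$, then answer $Q_1\xrightarrow\alpha Q_2$ with the same $\Theta$, and then follow $Q_2\Rightarrow Q'$. The two static implications compose. This proves transitivity of $\asymp_\Psi$, and the identity relation gives reflexivity. For $\doteq$, the first step of a nonempty answer itself has a nonempty answer. ∎

**Lemma 3.12.** *Let $P$ and $Q$ be guarded. Suppose that in every environment $\Psi\otimes\Theta$, each answers the transitions of the other within $\asymp$. Then $P\asymp_\Psi Q$.*

*Proof.* Add all triples $(\Psi\otimes\Theta,P,Q)$ and their converses to $\asymp$. The frame assertions of both processes are equivalent to $\mathbf 1$, so an idle move is answered by idling. ∎

### 3.3. Algebraic laws

**Theorem 3.13 (Algebraic laws).** *Laws 1–6 and the following laws hold for $\sim_\Psi$, $\approx^\tau_\Psi$ and $\approx_\Psi$, and for strong and weak congruence.*

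7. $\overline KN.(\nu a)P=(\nu a)\overline KN.P$ *if* $a\#K,N$
8. $\underline K(\lambda\tilde y)L.(\nu a)P=(\nu a)\underline K(\lambda\tilde y)L.P$ *if* $a\#\tilde y,K,L$
9. $\mathbf{case}\ \tilde\varphi:\widetilde{(\nu a)P}=(\nu a)\,\mathbf{case}\ \tilde\varphi:\tilde P$ *if* $a\#\tilde\varphi$
10. ${!P}=P\mid{!P}$

*Proof.* It suffices to treat $\sim_\Psi$, because substitution takes instances of a law to instances of the same law. Laws 1–6 hold because $\sim$ is reflexive and closed under $\equiv$.

In laws 7–10 both sides are guarded. By Lemmas 3.5 and 3.12, it suffices that their active selections fire the same pairs. In laws 9 and 10 these selections differ only in the position of the semicolon.

In laws 7 and 8 each side has one active selection. Choose $a$ fresh for the environment and the label. Then the table gives the same link and derivative on both sides. For law 8, note that $a$ is fresh for the substituted terms by the first substitution law. ∎

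### 3.4. Congruence

A parallel context observes a process only through a move and through the conditions its frame entails. The next lemma makes this precise.

**Lemma 3.14 (Replacement).** *Let $R$ be flat, let $E=\Psi\otimes\Psi_R$, and let $A$ be a finite set of names. Suppose $\Psi\rhd P\mid R\xrightarrow\alpha W$, with $\mathrm{bn}(\alpha)$ fresh for $\Psi,P,R,A$. Then one of the following holds.*

*(i) $\alpha=\tau$, $E\rhd P\xrightarrow\tau P'$ and $W\equiv P'\mid R$.*

*(ii) $W\equiv(\nu\tilde a)(P'\mid R')$, where $E\rhd P\xrightarrow\beta P'$ with $\beta\ne\tau$. The names $\tilde a$ and $\mathrm{bn}(\beta)$ are fresh for $\Psi,R,A$, and $\tilde a$ is empty unless $\alpha=\tau$. For every $X$ with $\mathrm n(X)\subseteq A$ and $P\le_E X$,*

$$E\rhd X\xrightarrow\beta X'\quad\Longrightarrow\quad\Psi\rhd X\mid R\xrightarrow\alpha(\nu\tilde a)(X'\mid R').$$

*Moreover, $R'\equiv(\nu\tilde e)R''$ with $R''$ flat and $\Psi_{R''}\simeq\Psi_R\otimes\Theta_0$ for some $\Theta_0$.*

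*Proof.* The move is fired by a product $s\cdot t$ of selections of $P$ and $R$. Choose their binders fresh, in particular for $A$ and the subject of $\alpha$. We refer to items (d) and (e) in the proof of Lemma 3.5.

If $t$ is idle, then by (d) the process $P$ moves alone. This gives either (i), or (ii) with $\beta=\alpha$ and $R'=R$.

Suppose $t$ is active, and let $X$ be as in (ii). Let $\Phi$ consist of the conditions of $t$, together with its link if $s$ is idle. Since $s\cdot t$ is enabled, $E\otimes\Psi_P$ entails $\Phi$. The frame binders of $P$ are fresh for $E$ and $\Phi$, so $P\le_E X$ gives

$$E\otimes\Psi_X\ \text{ entails all of }\ \Phi,\tag{3}$$

where the frame binders of $X$ are chosen fresh.

If $s$ is idle, take $\beta=\iota$. By (d), $W\equiv P\mid R'$ where $t$ yields $(\alpha,R')$. By (3), $t$ is enabled in $\Psi_X\otimes\Psi$, and ParR gives the required move.

If $s$ is active, then $\alpha=\tau$ and $t$ selects a single prefix. Let $M$ be its subject. By (e), $W\equiv(\nu\tilde a)(P'\mid R')$ with $\tilde a$ fresh. Here $s$ fires a transition $E\rhd P\xrightarrow\beta P'$ with subject $M$, and $t$ yields the complementary input or output with derivative $R'$.

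Let $s'$ fire $E\rhd X\xrightarrow\beta X'$. Then $E\otimes\Psi_X$ entails the conditions and the link of $s'$. Since $\beta$ has subject $M$, *this link is also the link of $s'\cdot t$*. Together with (3), this shows that $s'\cdot t$ is enabled in $\Psi$. By (e), it yields $(\nu\tilde a)(X'\mid R')$.

Finally, in every case $R'$ consists of the rest of $t$ in parallel with some continuations, under restrictions. That rest has an assertion equivalent to $\Psi_R$ by Lemma 3.3(2). Flattening the continuations by Lemma 3.3(3) gives $R''$ and $\Theta_0$. ∎

**Theorem 3.15 (Congruence properties).** *Let $\asymp$ be $\sim$ or $\approx$, and suppose $P\asymp_\Psi Q$. Then:*

1. *$P\mid R\asymp_\Psi Q\mid R$;*
2. *$(\nu a)P\asymp_\Psi(\nu a)Q$ if $a\#\Psi$;*
3. *${!P}\asymp_\Psi{!Q}$ if $P$ and $Q$ are guarded;*
4. *$\overline KN.P\asymp_\Psi\overline KN.Q$.*

*In addition:*

5. *if $P_i\sim_\Psi Q_i$ for all $i$, and these processes are guarded, then $\mathbf{case}\ \tilde\varphi:\tilde P\sim_\Psi\mathbf{case}\ \tilde\varphi:\tilde Q$.*

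*All five operators preserve $\doteq$.*

*Proof.* **Parallel composition and restriction.** Let

$$\mathcal X=\{(\Psi,\ (\nu\tilde c)(P\mid R),\ (\nu\tilde c)(Q\mid R)) : R\text{ flat},\ \tilde c\#\Psi,\ P\asymp_{\Psi\otimes\Psi_R}Q\}.$$

This relation is symmetric. By renaming $\tilde c$, it is closed under extension and under restriction of names fresh for the environment. We construct answers by induction on the length of $\tilde c$.

Let $\tilde c$ be empty. Apply Lemma 3.14 to a move of $P\mid R$, with $A=\mathrm n(Q)$. In case (i), lift the answer of $Q$ by ParL.

In case (ii), let $\Theta$ be given, taking $\Theta=\mathbf 1$ if $\alpha=\tau$. Choose $\tilde e$ fresh for $\Psi,\Theta,P,Q,R,\beta$. Put $E'=\Psi\otimes\Theta\otimes\Psi_{R''}$, so that $E'\simeq E\otimes\Theta_0\otimes\Theta$. Let $Q$ answer $\beta$ with the extension $\Theta_0\otimes\Theta$:

$$Q\Rightarrow_E Q_1\xrightarrow\beta_E Q_2\Rightarrow_{E'}Q',\qquad P\le_E Q_1,\qquad P'\asymp_{E'}Q'.$$

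By Corollary 3.6(2), $\mathrm n(Q_1)\subseteq A$ and $\tilde e\#P',Q_2$. Apply the lemma with $X=Q_1$ to the middle step, and ParL and Scope to the others:

$$Q\mid R\ \Rightarrow_\Psi\ Q_1\mid R\ \xrightarrow\alpha_\Psi\ (\nu\tilde a\tilde e)(Q_2\mid R'')\ \Rightarrow_{\Psi\otimes\Theta}\ (\nu\tilde a\tilde e)(Q'\mid R'').$$

This is an answer. Indeed, $P\le_E Q_1$ says that $P\mid R\le_\Psi Q_1\mid R$, and $\mathcal X$ relates $W\equiv(\nu\tilde a\tilde e)(P'\mid R'')$ to the last process in $\Psi\otimes\Theta$.

For the inductive step, suppose that $V$ answers the moves of $U$ within $\mathcal X$, and consider a move of $(\nu b)U$.

- If the move is idle or comes from Scope, choose $b$ fresh for $\Psi,\alpha,\Theta$. Restrict $b$ throughout the answer of $V$.
- If it comes from Open, apply Scope to the initial $\tau$ steps and Open to the output. Keep the remaining steps as they are.

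Static implication is preserved in both cases. For conditions fresh for $b$, a frame and its restriction by $b$ entail the same ones. Any other condition reduces to this case by swapping $b$ with a new name.

Hence $\mathcal X\subseteq{\asymp}$. Item 2 is the case $R=\mathbf 0$. Item 1 follows because $\asymp$ is closed under extension and every process is a restriction of a flat one, by Lemma 3.3(3).

An answer to $\tau$ constructed above is empty only when it lifts an empty answer of $Q$ in case (i). So both operators also preserve $\doteq$.

**Replication.** Let $P^n$ denote $n$ parallel copies of $P$. By induction on its derivation, every selection of $!P$ is similar to a selection of some $P^n$ times the idle selection of $!P$. So every move of $R\mid{!P}$ has the form

$$\Psi\rhd R\mid{!P}\xrightarrow\alpha Z\mid{!P},\qquad\text{where }\ \Psi\rhd R\mid P^n\xrightarrow\alpha Z\ \text{ for some }n.\tag{4}$$

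We show that the following relation is a simulation:

$$\mathcal Y=\{(\Psi,\ R\mid{!P},\ V) : P,Q\text{ guarded},\ P\asymp_\Psi Q,\ R\mid{!Q}\asymp_\Psi V\}.$$

It is closed under extension. Given the move (4), ParL gives $\Psi\rhd R\mid P^n\mid{!Q}\xrightarrow\alpha Z\mid{!Q}$. By item 1 and law 10,

$$R\mid P^n\mid{!Q}\ \asymp_\Psi\ R\mid Q^n\mid{!Q}\ \asymp_\Psi\ R\mid{!Q}\ \asymp_\Psi\ V.$$

So $V$ answers this second move, ending in some $V'$ bisimilar to $Z\mid{!Q}$. The same steps answer (4) within $\mathcal Y$. Indeed, $\mathcal Y$ relates $Z\mid{!P}$ to $V'$, and guardedness makes the frames of $R\mid{!P}$ and $R\mid P^n\mid{!Q}$ entail the same conditions in $\Psi$.

By Lemma 3.11, the composite of $\asymp$ and $\mathcal Y$ is a simulation. It relates $U$ to $V$ in $\Psi$ exactly when $U\asymp_\Psi R\mid{!P}$ and $R\mid{!Q}\asymp_\Psi V$, for some $R$ and some guarded $P\asymp_\Psi Q$. It is therefore symmetric. Taking $R=\mathbf 0$ proves item 3.

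If $P\doteq Q$, the same chain gives $P^n\mid{!Q}\doteq{!Q}$. So $!Q$ answers a $\tau$ move (4) of $!P$ with at least one step, reaching a process weakly bisimilar to $Z\mid{!Q}$. By items 1 and 3, that process is weakly bisimilar to $Z\mid{!P}$. With the symmetric argument, this gives ${!P}\doteq{!Q}$.

**Output and case.** We use Lemma 3.12. An output is answered by the same output, and the derivatives $P$ and $Q$ are bisimilar in every extension of $\Psi$. An output prefix has no $\tau$ transitions, so this also covers $\doteq$.

A transition of a case comes from a branch $P_i$ whose guard is entailed. Under either hypothesis, $P_i\sim_\Psi Q_i$ or $P_i\doteq Q_i$, the answer of $Q_i$ begins with a transition in the same environment. Apply Case to that first transition and keep the others. Static implication is unaffected, since the branches and the case processes are all guarded. ∎

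**Theorem 3.16.** *Strong and weak congruence are equivalences preserved by every operator.*

*Proof.* They are equivalences by Lemma 3.11. Both are equivariant, so binders may be chosen fresh for a given environment and substitution sequence $\tilde\sigma$. Then $\tilde\sigma$ commutes with each operator, and Theorem 3.15 covers every operator except input.

Let $P$ and $Q$ be congruent, place them under the same input prefix, and apply $\tilde\sigma$. The resulting processes have transitions with the same labels, none of them $\tau$. The corresponding derivatives are $P\tilde\sigma[\tilde y:=\tilde T]$ and $Q\tilde\sigma[\tilde y:=\tilde T]$, which are bisimilar in every environment by hypothesis. Lemma 3.12 completes the proof. ∎

### 3.5. Revisiting the side conditions

Definition 2.5 takes opened binders to be fresh for both processes. Less is enough. In Com, it suffices that $\tilde b_P\tilde x$ be fresh for $\Psi$, $Q$ and $\mathcal F(P)$, and symmetrically for $\tilde b_Q\tilde y$.

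To see this, note that in the proof of Lemma 3.5 these names matter only in the statement that $t$ is enabled for $K$ in $\Psi_P\otimes\Psi$. Replacing them by entirely new names fixes $t$ and $\Psi$, so it preserves that statement by equivariance. The same argument shows that $\tilde b_Q$ need not be fresh for $Q$ in ParL, and symmetrically in ParR. Lemma 3.5, and hence all our results, hold for every choice of side conditions between these two extremes.

The caption of Table 1 in [1] asks that $\tilde x$ be fresh for $\Psi$, $\Psi_Q$ and $P$. It does not list $\tilde x\#Q$ or $\tilde y\#P$. We take this to be a misprint, since the accompanying text requires the local names of the two sides to be kept apart. With these two conditions added, the printed rules lie in the range above.

Without them the theorem would be false. Take trivial assertions, a true condition $\top$, and a term language with pairs. Connect two pairs when they agree in some component. Omitting objects, and with $c\neq d$, let

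$$P=\mathbf{case}\ \top:(\nu x)\overline{(x,c)},\qquad Q=\mathbf{case}\ \top:(\nu y)\underline{(d,y)}.$$

Both processes have transitions with subject $(d,c)$. Renaming $x$ to $d$ and $y$ to $c$ in their provenances would allow Com to apply. After moving both restrictions to the top by laws 9 and 5, however, no communication is possible, because $(x,c)$ is not connected to $(d,y)$.

## 4. Conclusion and related work

We have proved the algebraic laws and congruence properties of [1], strong and weak, for arbitrary connectivity and without assuming that composition of assertions is monotone. Lemma 3.14 shows why symmetry and transitivity are unnecessary. When one party to a communication is replaced, the label it must match names the other party's prefix. Its own link is therefore the only connectivity judgement that the new communication needs.

Our proof has not been mechanised. The other results of [1], on conservativity, barbed bisimilarity and expressiveness, are neither used nor reproved here.

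The closest work is [1] itself, which builds on [2, 4] for strong and [7] for weak bisimilarity. The observation that a provenance is connected to its label's subject is Lemma 3.2 of [1], and it is built into our links. The pairs $(R\mid{!P},\,R\mid{!Q})$ also come from that paper. Reducing a replication to finitely many copies and reasoning up to bisimilarity are standard techniques [12].

Selections resemble the reduction contexts of [1] and of Kouzapas et al. [8]. In [1], these also separate the acting prefixes from their guards and their parallel surroundings. There they define a reduction semantics on top of structural laws that have already been proved. Selections also cover visible and idle moves, and we use them to prove those laws.

Several other ingredients have earlier sources. Reading processes as multisets goes back to Berry and Boudol [5], and a product of actions with an idle unit to Milner's synchronous calculus [10]. The replacement lemma follows Larsen and Xinxin's view of contexts as transducers of actions [9]. Our idle move is a variant of the folklore encoding of state predicates as self-loops, studied by Parrow et al. [11].
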